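# A short proof of the Ludwig–Turowska characterization of local spectral sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludwig and Turowska characterized the sets of local spectral synthesis in a σ-compact, right positive, locally compact group by an approximation property in $L^2(G)$. We give a short proof of their theorem, including its assertion about canonical representations and functions of positive type. The proof needs no theory of unbounded operators and works for every locally compact group.

## 1. Introduction

Let $G$ be a locally compact group with a left Haar measure, and let $\lambda$ be its left regular representation on $L^2=L^2(G)$. For $\xi,\eta\in L^2$ put
$$[\eta,\xi](s)=\langle \eta,\lambda(s)\xi\rangle=(\eta*\tilde\xi)(s),\qquad \tilde\xi(s)=\overline{\xi(s^{-1})}.$$
These functions form the Fourier algebra $A(G)$. Write $A_c(G)=A(G)\cap C_c(G)$.

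A closed set $S\subset G$ is *local spectral* if every $u\in A_c(G)$ vanishing on $S$ is a limit in $A(G)$ of functions vanishing on neighbourhoods of $S$. For $V\subset G$, let $P_{V\cdot\xi}$ be the orthogonal projection onto the closed linear span of $\lambda(V)\xi$.

Each $u\in A_c(G)$ has a *canonical representation* $u=[Uc,c]$, in which $U$ is a partial isometry in the group von Neumann algebra and $c\in L^2$ is of positive type. It is defined in Section 2 and constructed in Section 3.

**Theorem.** *Let $G$ be any locally compact group and $S\subset G$ a closed set. Then $S$ is local spectral if and only if, for every $u\in A_c(G)$ vanishing on $S$, there are a representation $u=[d,c]$, vectors $c_k\in L^2$ and closed neighbourhoods $S_k$ of $S$ such that*
$$c_k\to c\qquad\text{and}\qquad P_{S_k\cdot c_k}\,d\to0. \tag{1}$$
*Moreover, if $S$ is local spectral, one can take $c$ and $d=Uc$ from the canonical representation of $u$, and every $c_k$ of positive type.*

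### Previous work

Ludwig and Turowska [7, Theorem 3.8] proved this for groups that are σ-compact and *right positive*. (Numbering refers to the arXiv version of [7].) Right positivity means that $\langle\eta*p,\eta\rangle\ge0$ whenever $p\in L^2$ is positive definite and $\eta,\ \eta*p\in L^2$. They verify it for separable unimodular groups of type I. I know of no other proof of the theorem.

Their proof shows that both vectors in the canonical representation depend continuously on $u$ [7, Theorem 3.6 and Corollary 3.7]. It uses:

- Godement's square root theorem and Friedrichs extensions of unbounded convolution operators;
- norm continuity of the absolute value on the predual of a von Neumann algebra;
- strong resolvent convergence, which is where the hypotheses on $G$ enter, followed by a functional calculus argument for unbounded square roots;
- a weak compactness argument to control the varying partial isometries.

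### What is new

The proof below uses none of these ingredients, and it does not pass through the continuity theorem. It rests on two observations.

1. **Decompose the error rather than the approximant.** Let $p$ be the absolute value of $u$, and $q_k$ the absolute value of the $k$-th approximation error. We take $c_k$ to be the convolution square root of $p+q_k$. The projection in (1) is then controlled by one application of Cauchy–Schwarz. No convergence of partial isometries is needed.

2. **The relevant operators are bounded.** If $u$ has compact support, right convolution by its absolute value has norm at most $\|u\|_1$, even when $G$ is not unimodular. So $c_k\to c$ follows from norm continuity of the square root of bounded positive operators.

As a result, both hypotheses on $G$ disappear. Section 5, which is not needed for the proof, discusses whether one can take $c_k=c$.

## 2. Definitions and standard facts

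Inner products are linear in the first variable. Unmarked norms are $L^2$-norms or operator norms. Let $M=VN(G)$ be the weak operator closure of $\operatorname{span}\lambda(G)$.

We use the following basic facts about $A(G)$; see [3] or [5, Chapter 2].

- $A(G)$ is a Banach algebra, $\|u\|_\infty\le\|u\|_A$, and $\|[\eta,\xi]\|_A\le\|\eta\|\|\xi\|$.
- For every compact $K\subset G$, some $h\in A_c(G)$ equals $1$ on $K$.
- $A(G)$ is isometrically the predual of $M$. We let $u$ correspond to the normal functional $\varphi_u$ with $\varphi_u(\lambda(s)^*)=u(s)$.
- The positive normal functionals correspond to the positive definite elements of $A(G)$. These are exactly the functions $[\xi,\xi]$ with $\xi\in L^2$.

**Polar decomposition.** By [8, Theorem III.4.2], one can write uniquely $\varphi_u(T)=\varphi_p(TU)$ for $T\in M$, where $\varphi_p$ is positive and $U\in M$ is a partial isometry with $U^*U$ equal to the support of $\varphi_p$. Also $\|\varphi_p\|=\|\varphi_u\|$. We call $p$ the *absolute value* of $u$.

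Whenever $p=[\xi,\xi]$, we have $\varphi_p(T)=\langle T\xi,\xi\rangle$, and therefore
$$u=[U\xi,\xi],\qquad U^*U\xi=\xi,\qquad \|\xi\|^2=\|u\|_A. \tag{2}$$

**Right convolution.** For $\xi\in L^2$ and $f\in C_c(G)$ put $\rho(\xi)f=f*\xi=\lambda(f)\xi$. If $\rho(\xi)$ is bounded, we extend it to $L^2$, where it commutes with $\lambda(G)$. Letting $f$ run through an approximate identity shows that $\rho(\xi)$ determines $\xi$, and that $\xi$ lies in the closure of the range of $\rho(\xi)$.

A vector $\xi\in L^2$ is *of positive type* if $\langle f*\xi,f\rangle\ge0$ for all $f\in C_c(G)$. This is Dixmier's notion [2, 13.7.6, 13.8.1], the one cited and used in [7].

**The canonical representation** of $u\in A_c(G)$ is $u=[Uc,c]$, where $c$ is the vector of positive type with $[c,c]=p$. This agrees with [7, Proposition 3.2]: with the duality convention used there, $p$ is the absolute value of $\tilde u$, and our $U$ is denoted $\bar A$. The next two lemmas prove in particular that $c$ exists and is unique.

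## 3. Two lemmas

**Lemma 1.** *If $u\in A_c(G)$ has absolute value $p$, then $p\in L^2$ and $\|\rho(p)\|\le\|u\|_1$.*

*Proof.* Take $U$ and $\xi$ as in (2). For $f\in C_c(G)$ and $T\in M$,
$$\langle TU\xi,f*\xi\rangle=\langle Tu,f\rangle .$$
Indeed, for $T=\lambda(s)$ both sides equal $\int u(s^{-1}t)\overline{f(t)}\,dt$, and both sides are linear and weakly continuous in $T$. Taking $T=U^*$ gives $\int p\bar f=\langle U^*u,f\rangle$. Hence $p=U^*u\in L^2$.

Right convolution by a compactly supported $g\in L^2$ is bounded on $L^2$ and commutes with $\lambda(G)$, hence with $U^*$. For such $g$,
$$\|p*g\|=\|U^*(u*g)\|\le\|u\|_1\|g\|. \tag{3}$$

Now let $K\subset G$ be compact. The operator $R_Kf=1_K\,(f*p)$ on $L^2(K)$ has the continuous Hermitian kernel $p(s^{-1}t)$, so it is compact and self-adjoint. Suppose $R_Kf=\mu f$ with $\mu\in\mathbb R$ and $f\ne0$. Since $(f*p)^\sim=\tilde p*\tilde f=p*\tilde f$, we get
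$$\mu\tilde f=1_{K^{-1}}\,(p*\tilde f).$$
The modular function is bounded above and away from zero on $K$, so $\tilde f$ is a nonzero, compactly supported element of $L^2$. By (3), $|\mu|\le\|u\|_1$.

Thus $\|R_K\|\le\|u\|_1$ for every $K$. Hence $|\langle f*p,g\rangle|\le\|u\|_1\|f\|\|g\|$ for all $f,g\in C_c(G)$. ∎

Transferring a bound from one norm to another by symmetry is the idea of the Krein–Lax theorem on symmetrizable operators; see [6]. The next lemma is the easy, bounded case of Godement's theorem ([4]; [2, 13.8.6]), proved by the usual polar decomposition argument.

**Lemma 2.** *Let $p\in A(G)\cap L^2$ be positive definite, with $\rho(p)$ bounded. There is exactly one $c\in L^2$ of positive type with $[c,c]=p$, and it satisfies $\rho(c)=\rho(p)^{1/2}$.*

*Proof.* Let $\xi$ be any vector with $[\xi,\xi]=p$. For $f\in C_c(G)$,
$$\|f*\xi\|^2=\iint f(s)\overline{f(t)}\,p(s^{-1}t)\,ds\,dt=\langle\rho(p)f,f\rangle .$$
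So $\rho(\xi)$ is bounded and $\rho(\xi)^*\rho(\xi)=\rho(p)$. If $\xi$ is of positive type, this forces $\rho(\xi)=\rho(p)^{1/2}$, which proves uniqueness.

For existence, take the polar decomposition $\rho(\xi)=W\rho(p)^{1/2}$. The partial isometry $W$ commutes with $\lambda(G)$. Also $WW^*\xi=\xi$, because $\xi$ lies in the closure of the range of $\rho(\xi)$. Therefore $c=W^*\xi$ satisfies $[c,c]=[\xi,\xi]=p$ and $\rho(c)=W^*\rho(\xi)=\rho(p)^{1/2}\ge0$. ∎

## 4. Proof of the theorem

**Sufficiency** is immediate, as in [7]. Given (1), put $d_k=d-P_{S_k\cdot c_k}d$. Then $[d_k,c_k]$ vanishes on $S_k$. It converges to $[d,c]=u$ in $A(G)$, because $d_k\to d$ and $c_k\to c$.

**Necessity and the final assertion.** Let $S$ be local spectral and let $u\in A_c(G)$ vanish on $S$. Let $u=[Uc,c]$ be its canonical representation, and put $p=[c,c]$ and $d=Uc$.

Choose $u_k\to u$ in $A(G)$ such that each closed set $S_k=u_k^{-1}(0)$ is a neighbourhood of $S$. Choose $h\in A_c(G)$ with $hu=u$, and put $w_k=h(u-u_k)\in A_c(G)$. Then
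$$w_k=u\ \text{ on }S_k,\qquad \|w_k\|_A\to0,\qquad \|w_k\|_1\le\|h\|_1\|u-u_k\|_A\to0 .$$

*Step 1: definition of $c_k$.* Let $w_k=[U_ka_k,a_k]$ be the canonical representation of $w_k$, and put $q_k=[a_k,a_k]$. By (2) and Lemma 1,
$$\|a_k\|^2=\|w_k\|_A\to0,\qquad \|\rho(q_k)\|\le\|w_k\|_1\to0 .$$
By Lemma 2 there is a vector $c_k$ of positive type with
$$[c_k,c_k]=p+q_k .$$
This says that $\langle c_k,Xc_k\rangle=\langle c,Xc\rangle+\langle a_k,Xa_k\rangle$ for $X\in\lambda(G)$, and hence for all $X\in M$. Taking $X=R^*T$ gives
$$\langle Rc_k,Tc_k\rangle=\langle Rc,Tc\rangle+\langle Ra_k,Ta_k\rangle\qquad(R,T\in M). \tag{4}$$
In particular, $\|Ta_k\|\le\|Tc_k\|$ for all $T\in M$, and $\|c_k\|^2=\|c\|^2+\|a_k\|^2\to\|c\|^2$.

*Step 2: $c_k\to c$.* The square root is norm continuous on bounded positive operators, so
$$\rho(c_k)=\big(\rho(p)+\rho(q_k)\big)^{1/2}\longrightarrow\rho(p)^{1/2}=\rho(c).$$
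Hence, for $f,g\in C_c(G)$,
$$\langle c_k-c,\lambda(f)^*g\rangle=\langle(\rho(c_k)-\rho(c))f,g\rangle\to0 .$$
The vectors $\lambda(f)^*g$ span a dense subspace and $\|c_k\|\to\|c\|$. So $c_k\to c$ weakly, and then in norm.

*Step 3: $P_{S_k\cdot c_k}d\to0$.* Let $T\in\operatorname{span}\lambda(S_k)$. Since $u=w_k$ on $S_k$, we have $\langle Uc,Tc\rangle=\langle U_ka_k,Ta_k\rangle$. Thus (4) with $R=U$ gives
$$|\langle Uc_k,Tc_k\rangle|=|\langle (U_k+U)a_k,Ta_k\rangle|\le2\|a_k\|\,\|Tc_k\| .$$
These vectors $Tc_k$ are dense in the range of $P_{S_k\cdot c_k}$, so $\|P_{S_k\cdot c_k}Uc_k\|\le2\|a_k\|$. Therefore
$$\|P_{S_k\cdot c_k}d\|\le2\|a_k\|+\|c-c_k\|\longrightarrow0 .$$
This completes the proof. ∎

The passage from operators to vectors in Step 2 is also used in the proof of [7, Theorem 3.6], which credits an idea of De Cannière and Haagerup [1].

## 5. Can one take $c_k=c$?

One can if the representation may be chosen freely. The argument is the standard domination of a sequence of positive functionals by their sum. It also proves the equivalence in the theorem without Lemmas 1 and 2.

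**Proposition.** *Let $S$ be a local spectral subset of a locally compact group $G$, and let $u\in A_c(G)$ vanish on $S$. There are a representation $u=[d,c]$ and closed neighbourhoods $S_k$ of $S$ with $P_{S_k\cdot c}\,d\to0$.*

*Proof.* Put $u_0=0$. For $n\ge1$ choose $u_n\in A(G)$ vanishing on a closed neighbourhood $S_n$ of $S$, with $\|u-u_n\|_A\le4^{-n}$. By (2), we can write $u_n-u_{n-1}=[b_n,a_n]$ with $\|a_n\|=\|b_n\|=O(2^{-n})$.

The sum $\sum_n[a_n,a_n]$ is a positive definite element of $A(G)$, so it equals $[c,c]$ for some $c\in L^2$. Then $\|Ta_n\|\le\|Tc\|$ for $T\in\operatorname{span}\lambda(G)$. The Riesz representation theorem, applied to $Tc\mapsto\langle Ta_n,b_n\rangle$, gives $d_n$ with $\|d_n\|\le\|b_n\|$ and $[d_n,c]=[b_n,a_n]$.

Put $d=\sum_nd_n$. Then $[d,c]=u$, and $[d_1+\dots+d_k,c]=u_k$ vanishes on $S_k$. Hence $\|P_{S_k\cdot c}\,d\|\le\sum_{n>k}\|d_n\|\to0$. ∎

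For the canonical representation one cannot take $c_k=c$ in general, so the perturbation in Step 1 is necessary.

**Example.** Let $G=\mathbb R$ and $S=\{0\}$, which is a set of spectral synthesis. Take $u\in C_c^\infty(\mathbb R)$ with $u(0)=0$ and $u'(0)=1$. In the canonical representation $u=[d,c]$ we have $\hat c=|\hat u|^{1/2}$. Since $\hat u$ decays rapidly, $c$ has a derivative $c'\in L^2$. If $V$ is any neighbourhood of $0$ and $s\in V$, then
$$|u(s)|=|\langle d,\lambda(s)c-c\rangle|\le\|P_{V\cdot c}\,d\|\;|s|\,\|c'\| .$$
Dividing by $|s|$ and letting $s\to0$ gives $\|P_{V\cdot c}\,d\|\ge1/\|c'\|$, for every $V$.

This example shows that the abelian refinement in the arXiv version of [7] (Lemma 3.11 and Corollary 3.12), which keeps the canonical $c$ fixed, does not hold as stated. Its proof applies Corollary 3.10 there to vectors $c_k^i$ and $d^i$ whose Fourier transforms need not have equal moduli. The main theorem of [7] is unaffected, and the Proposition is a substitute valid for all groups.

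## References

1. J. De Cannière and U. Haagerup, *Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups*, Amer. J. Math. 107 (1985), 455–500.
2. J. Dixmier, *C\*-algebras*, North-Holland, 1977.
3. P. Eymard, *L'algèbre de Fourier d'un groupe localement compact*, Bull. Soc. Math. France 92 (1964), 181–236.
4. R. Godement, *Les fonctions de type positif et la théorie des groupes*, Trans. Amer. Math. Soc. 63 (1948), 1–84.
5. E. Kaniuth and A. T.-M. Lau, *Fourier and Fourier–Stieltjes Algebras on Locally Compact Groups*, Math. Surveys Monogr. 231, Amer. Math. Soc., 2018.
6. P. D. Lax, *Symmetrizable linear transformations*, Comm. Pure Appl. Math. 7 (1954), 633–647.
7. J. Ludwig and L. Turowska, *On the structure of spectral sets*, Studia Math. 285 (2025), 289–306; arXiv:2412.06584.
8. M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
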